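\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{re}[teo]{Remark}

\begin{document}

\title[Lipschitz recognition of singularities]{Lipschitz recognition of singularities of Brieskorn--Pham type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S25; Secondary 32S50, 14B05}
\keywords{Lipschitz geometry, weighted-homogeneous singularities, Milnor number, maximal contact, vanishing cycles}

\begin{abstract}
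We show that any complex hypersurface germ which is bi-Lipschitz homeomorphic to a Brieskorn--Pham singularity is semi-weighted-homogeneous, with the same weights. The metric is the outer one, and the homeomorphism need not extend to the ambient space. It follows that the two germs have the same Milnor number, $\mu^*$-sequence and embedded topological type. The result holds in every dimension, and for all semi-weighted-homogeneous germs whose principal part stays isolated along the flag defined by the weights.
\end{abstract}

\maketitle

\section{Introduction}

An isolated hypersurface singularity $X=V(f)\subset(\C^n,0)$ carries many invariants which are defined by means of its equation. Among them are the \emph{multiplicity}, the \emph{Milnor number} $\mu$, and Teissier's \emph{$\mu^*$-sequence}, whose term $\mu^{(k)}$ is the Milnor number of the restriction of $f$ to a generic $k$-plane \cite{Teissier}. In the simplest situation $f$ is \emph{semi-weighted-homogeneous}, that is, in suitable coordinates it is a weighted-homogeneous polynomial with an isolated critical point plus terms of higher weight. The weights then determine $\mu$ and the embedded topological type.

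The set $X$ is also a metric space, with the \emph{outer metric} $|x-y|$. Its bi-Lipschitz class keeps no record of the equation or of the embedding, and one may ask how much of the above can be recovered from it. For plane curves it determines the embedded topological type, by work of Pham and Teissier, Fernandes, and Neumann and Pichon (see \cite{NPcurves}). For normal surfaces it determines the multiplicity and the geometry of generic hyperplane sections and polar curves \cite{NPsurfaces}. Much less is known in higher dimension. For germs of arbitrary codimension, even the multiplicity fails to be a bi-Lipschitz invariant \cite{BFSV}. For isolated hypersurface singularities, it has recently been shown not to be an embedded topological invariant \cite{OpenAI}.

The first case to consider is that of the Brieskorn--Pham polynomials $x_1^{a_1}+\dots+x_n^{a_n}$. Fernandes, Jelonek and Sampaio \cite{FJS} proved that two of them with bi-Lipschitz homeomorphic zero sets have the same smallest exponent. Fernandes, Medeiros and Sampaio \cite{FMS} have shown that all the exponents agree. In both works \emph{both} germs are Brieskorn--Pham, and the equations are used on the two sides. This paper deals with the recognition problem, in which the second hypersurface is arbitrary. We prove that it must be semi-weighted-homogeneous with the same weights. The same holds for a larger class of germs, which we call \emph{flagged}.

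As nothing is known about the second equation $g$, the weighted coordinates have to be built from a map which is only Lipschitz. We construct them by Hironaka's induction on maximal contact, in the form which gives the invariant of Abramovich, Temkin and W{\l}odarczyk \cite{ATW} and of McQuillan \cite{McQuillan}. Our observation is that each step of this induction has a metric meaning. Details are found in Section \ref{secGauges}.

This produces the weights, but it does not tell whether the principal part of $g$ has an isolated critical point. For instance, the germs $x^4+y^6$ and $(x^2+y^3)^2+xy^5$ receive the same weights. To separate the two situations, we show that a non-isolated critical point creates vanishing cycles which can be filled very close to $V(g)$, and that a flagged germ has no such cycles. The use of the homology of small balls goes back to \cite{MD} and \cite{FMS}, and the quantity being compared is a local version of Gromov's filling radius \cite{Gromov}.

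\section{The recognition theorem and formulas for $\mu^*$}\label{secResults}

In this section we state the result and its consequences. Throughout, $n\geq 2$, germs are taken at the origin unless stated otherwise, and homology has rational coefficients. For non-negative functions, $A\lesssim B$ means that $A\leq CB$ near the origin for some constant $C$, and $A\asymp B$ means that $A\lesssim B\lesssim A$.

\subsection*{Flagged germs}
A \emph{system of exponents} is a sequence $a$ of rational numbers $2\leq a_1\leq\dots\leq a_n$. We give $x_i$ the weight $1/a_i$ and set
\[N(x)=|x_1|^{a_1}+\dots+|x_n|^{a_n}.\]
A germ $f$ is \emph{$a$-admissible} in the coordinates $x$ if all its monomials have weight at least one or, equivalently, if $|f|\lesssim N$. The sum $f_0$ of its terms of weight one is its \emph{principal part}. An index $k$ is a \emph{break} if $k=n$ or $a_k<a_{k+1}$, and we write $L_k=\C^k\times\{0\}$.

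\begin{defi}
A germ $f$ is \emph{flagged with exponents $a$} if, in some holomorphic coordinates, it is $a$-admissible and $f_0|_{L_k}$ has an isolated critical point for every break $k$.
\end{defi}

Taking $k=n$, we see that flagged germs are semi-weighted-homogeneous. Brieskorn--Pham polynomials with exponents $a_i\geq2$ are flagged. So are the chains $x_1^{p_1}+x_1x_2^{p_2}+\dots+x_{n-1}x_n^{p_n}$ with $p_1\geq 2$ whose weights are non-increasing. The following theorem is proved in Section \ref{secProof}.

\begin{teo}\label{main}
Let $f\colon(\C^n,0)\to(\C,0)$ be flagged with exponents $a$, and let $g\colon(\C^n,0)\to(\C,0)$ be any reduced holomorphic germ. If $(V(f),0)$ and $(V(g),0)$ are bi-Lipschitz homeomorphic for the outer metric, then $g$ is flagged with exponents $a$.
\end{teo}

\subsection*{Invariants determined by the metric}
The next formulas are standard. We include the argument, because they take part in the proof of Theorem \ref{main}.

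\begin{propo}\label{mustar}
If $f$ is $a$-admissible and has an isolated critical point, then
\[\mu^{(k)}(f)\geq(a_1-1)\cdots(a_k-1),\qquad k=1,\dots,n.\]
If $f$ is flagged with exponents $a$, these are equalities.
\end{propo}

\begin{proof}
A generic $k$-plane is a graph over $L_k$. Replacing $x_{k+1},\dots,x_n$ by linear forms in $x_1,\dots,x_k$ does not lower weights, so the restriction of $f$ is $(a_1,\dots,a_k)$-admissible. The weighted B\'ezout inequality for its partial derivatives gives the bound.

Now let $f$ be flagged. Let $k'$ be the first break with $k'\geq k$, and let $j$ be the previous break, or $0$ if there is none. Take a generic $k$-plane $L$ with $L_j\subset L\subset L_{k'}$. The weighted-homogeneous polynomial $f_0|_L$ has no critical points off $L_j$, by Bertini's theorem, and none on $L_j\setminus\{0\}$, by hypothesis. Hence $\mu(f|_L)=\prod_{i\leq k}(a_i-1)$, see \cite[\S12]{AGV}. By semicontinuity, $\mu^{(k)}(f)\leq\mu(f|_L)$.
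\end{proof}

Semi-weighted-homogeneous germs with the same weights have the same embedded topological type \cite{Oka,Damon}, and we obtain the following.

\begin{coro}
Under the hypotheses of Theorem \ref{main}, the pairs $(\C^n,V(f))$ and $(\C^n,V(g))$ are homeomorphic as germs, and
\[\mu^{(k)}(g)=(a_1-1)\cdots(a_k-1),\qquad k=1,\dots,n.\]
\end{coro}

\begin{re}
The outer metric cannot be replaced by the inner one, for which every irreducible curve is equivalent to a line. Neither can it be replaced by the embedded topological type. The Brian\c con--Speder family \cite{BS}
\[x_1^5+tx_1x_2^6+x_2^7x_3+x_3^{15}\]
is topologically trivial, and its members with $t\neq0$ are flagged with exponents $(5,15/2,15)$. They have $\mu^{(2)}=26$, whereas $\mu^{(2)}=28$ for $t=0$. Our method does not solve the recognition problem for semi-weighted-homogeneous germs which are not flagged, such as this special member.
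\end{re}

\section{Tangent cones and gauges}\label{secGauges}

We recall what is known about the Lipschitz geometry of tangent cones, and then explain how exponents are extracted from a metric.

\subsection*{The initial form}
We write $\ini(f)$ for the homogeneous part of $f$ of lowest degree.

\begin{teo}\label{known}\
\begin{enumerate}
\item[$i)$] \cite[Theorem 4.2]{Sampaio} A germ of complex analytic set which is bi-Lipschitz homeomorphic to a smooth germ is smooth.
\item[$ii)$] \textup{(\cite{Sampaio,FS16}, see \cite[Theorem 2.6]{FMS})} Let $f,g$ be reduced germs with bi-Lipschitz homeomorphic zero sets. There is a bi-Lipschitz homeomorphism $V(\ini f)\to V(\ini g)$, fixing the origin and matching the irreducible components, such that corresponding irreducible factors appear in $\ini(f)$ and $\ini(g)$ with the same exponent.
\item[$iii)$] \cite{FS20} An algebraic hypersurface of $\C^n$ which is bi-Lipschitz homeomorphic to $\C^{n-1}$ is an affine hyperplane.
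\end{enumerate}
\end{teo}

A form on $\C^n$ is \emph{of type $(d,e)$}, with $d\geq2$, if after a linear change it is a form of degree $d$ in $e$ variables with an isolated critical point in $\C^e$. We postpone the proof of the next result to Section \ref{secTechnical}.

\begin{propo}\label{cones}
Let $f,g$ be reduced germs with bi-Lipschitz homeomorphic zero sets. If $\ini(f)$ is of type $(d,e)$, then so is $\ini(g)$.
\end{propo}

\subsection*{Gauges}
For a holomorphic germ $h$ and an integer $1\leq D\leq\ord h$, set
\[\varrho_{h,D}(x)=\sum_{|\alpha|<D}|\partial^\alpha h(x)|^{1/(D-|\alpha|)}.\]
Taylor's formula and Cauchy's estimates give, for small $x$, $v$ and $r$,
\begin{gather}
|h(x+v)|\lesssim(\varrho_{h,D}(x)+|v|)^D,\label{Taylor}\\
|h|\lesssim r^D\text{ on }B(x,r)\quad\Longrightarrow\quad\varrho_{h,D}(x)\lesssim r.\label{Cauchy}
\end{gather}
Together they show that $\varrho_{h,D}(x+v)\lesssim\varrho_{h,D}(x)+|v|$.

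\begin{defi}
A \emph{gauge} on $(\C^k,0)$ is a function $\sigma\geq0$, vanishing exactly at the origin, such that
\[\sigma(x+v)\lesssim\sigma(x)+|v|\qquad\text{and}\qquad\sigma\asymp\sum_l|h_l|^{1/d},\]
for some integer $d\geq 1$ and finitely many holomorphic germs $h_l$. It is \emph{small} if $\sigma(x)=o(|x|)$. Two gauges $\sigma$ on $(\C^k,0)$ and $\sigma'$ on $(\C^{k'},0)$ are \emph{equivalent} if there are Lipschitz germs $\Phi\colon(\C^k,0)\to(\C^{k'},0)$ and $\Psi\colon(\C^{k'},0)\to(\C^k,0)$ with
\[\sigma'\circ\Phi\lesssim\sigma,\quad\sigma\circ\Psi\lesssim\sigma',\quad|\Psi\Phi(x)-x|\lesssim\sigma(x),\quad|\Phi\Psi(y)-y|\lesssim\sigma'(y).\]
\end{defi}

Applying (\ref{Cauchy}) with $r=\sigma(x)$, we see that every gauge satisfies
\begin{equation}\label{generators}
\varrho_{h_l,d}\lesssim\sigma.
\end{equation}
There are two operations on gauges. The first one is the passage to a manifold of maximal contact.

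\begin{lem}\label{split}
Let $z=(z_1,\dots,z_e)$ be a maximal system, possibly empty, of holomorphic germs with independent linear parts and $|z_i|\lesssim\sigma$. Complete it in any way to coordinates $(z,u)$ and set $\bar\sigma(u)=\sigma(0,u)$. Then $\bar\sigma$ is a small gauge and $\sigma\asymp|z|+\bar\sigma(u)$.
\end{lem}

\begin{proof}
We have $\sigma\lesssim\bar\sigma+|z|$ and $\bar\sigma\lesssim\sigma+|z|\lesssim\sigma$. Every $h_l(0,u)$ has order at least $d$. If $\bar\sigma$ is not small, one of them has order $d$, and one of its derivatives of order $d-1$ has a non-zero linear part. By (\ref{generators}), applied to $\bar\sigma$, this derivative could be added to $z$.
\end{proof}

The second operation applies to a small gauge on $\C^k$, $k\geq1$. Its \emph{order} is $c=\min_l\ord(h_l)/d>1$, the largest number such that $\sigma\lesssim|x|^c$. We set
\[\sigma^+=\sum_l\varrho_{h_l,cd}.\]
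This is a gauge. It is not small, because a derivative of order $cd-1$ of some $h_l$ has a non-zero linear part. From (\ref{Taylor}) and (\ref{Cauchy}) we get
\begin{equation}\label{plus}
\begin{gathered}
\sigma(x+v)\lesssim(\sigma^+(x)+|v|)^c,\\
\sigma\lesssim r^c\text{ on }B(x,r)\quad\Longrightarrow\quad\sigma^+(x)\lesssim r.
\end{gathered}
\end{equation}

\begin{lem}\label{small}
Let $\sigma$ and $\sigma'$ be small gauges on $\C^k$ and $\C^{k'}$, equivalent through $\Phi$ and $\Psi$. Then $k=k'$. If $k\geq1$, they have the same order, and $\sigma^+$ and $\sigma'^+$ are equivalent through the same maps.
\end{lem}

\begin{proof}
Along a sequence $t\to0$, the maps $\Phi(t\,\cdot)/t$ and $\Psi(t\,\cdot)/t$ converge to Lipschitz maps. These are mutually inverse because the gauges are small. Hence $k=k'$.

We claim that $\sigma'\lesssim\sigma\circ\Psi$. Otherwise there is a sequence $y\to0$ with $\sigma(\Psi y)=o(\delta)$, where $\delta=\sigma'(y)$. The points $y^*=\Phi\Psi(y)$ satisfy $|y-y^*|\lesssim\delta$ and $\sigma'(y^*)=o(\delta)$. Write $\sigma'\asymp\sum|h'_l|^{1/d'}$. By (\ref{generators}), we have $\partial^\alpha h_l'(y^*)=o(\delta^{d'-|\alpha|})$ for $|\alpha|<d'$. The derivatives of order $d'$ vanish at the origin, as $\sigma'$ is small. Taylor's formula gives $h_l'(y)=o(\delta^{d'})$ for all $l$, that is, $\delta=o(\delta)$. This proves the claim.

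It follows that $\sigma\lesssim|x|^c$ implies $\sigma'\lesssim|y|^c$ and, by symmetry, the orders agree. Now let $r=\sigma^+(x)$, so that $\sigma(x)\lesssim r^c\leq r$. For $y\in B(\Phi x,r)$ we have $|\Psi y-x|\lesssim r$, and therefore $\sigma'(y)\lesssim\sigma(\Psi y)\lesssim r^c$. By (\ref{plus}), $\sigma'^+(\Phi x)\lesssim r$. Moreover $|\Psi\Phi(x)-x|\lesssim r$. The other two inequalities are symmetric.
\end{proof}

\subsection*{How to obtain the exponents}
To a gauge $\sigma$ on $\C^k$ we attach a sequence $\beta(\sigma)$ of rational numbers $1\leq\beta_1\leq\dots\leq\beta_k$ and a function $M_\sigma$, by alternating the two operations. Take $(z,u)$ as in Lemma \ref{split}. If $e=k$, we set $\beta(\sigma)=(1,\dots,1)$ and $M_\sigma=|z|$. Otherwise, let $c$ be the order of $\bar\sigma$ and set
\[\beta(\sigma)=\big(\underbrace{1,\dots,1}_{e},\,c\,\beta(\bar\sigma^+)\big),\qquad M_\sigma(z,u)=|z|+M_{\bar\sigma^+}(u)^c.\]
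The recursion ends because $\bar\sigma^+$ is not small, so that $e\geq1$ from the second step on.

For example, let $f=x^2+y^3+w^5$ and $\sigma=\varrho_{f,2}$. The first step splits off $x$ and leaves
\[\bar\sigma\asymp|y^3+w^5|^{1/2}+|y|^2+|w|^4,\]
of order $3/2$. Then $\bar\sigma^+\asymp|y|+|w|^{5/3}$, and we find $2\beta(\sigma)=(2,3,5)$.

\begin{propo}\label{exponents}
Let $\sigma$ be a gauge on $\C^k$ and $\beta=\beta(\sigma)$.
\begin{enumerate}
\item[$i)$] In some holomorphic coordinates, $\sigma\lesssim M_\sigma\asymp\sum_i|x_i|^{\beta_i}$.
\item[$ii)$] If $\sigma$ is equivalent to a gauge $\sigma'$ on $\C^k$ through $\Phi$ and $\Psi$, then, whichever choices are made,
\[\beta(\sigma')=\beta,\qquad M_{\sigma'}\circ\Phi\lesssim M_\sigma,\qquad M_\sigma\circ\Psi\lesssim M_{\sigma'}.\]
In particular $\beta(\sigma)$, and $M_\sigma$ up to $\asymp$, do not depend on the choices.
\item[$iii)$] Assume that $\sigma\lesssim\sum_i|x_i|^{b_i}$ in some coordinates, with $1\leq b_1\leq\dots\leq b_k$. Then either $\beta>b$ in the lexicographic order, or $\beta=b$ and $M_\sigma\asymp\sum_i|x_i|^{b_i}$.
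\end{enumerate}
\end{propo}

\begin{proof}
We use induction on the length of the recursion. Item $i)$ follows from Lemma \ref{split} and the inequality $\bar\sigma\lesssim(\bar\sigma^+)^c$.

For $ii)$, write $\Phi=(\Phi_z,\Phi_u)$ and $\Psi=(\Psi_z,\Psi_u)$ in the coordinates of Lemma \ref{split}. Set $\bar\Phi(u)=\Phi_u(0,u)$, and define $\bar\Psi$ likewise. We have
\[|\Phi_z(0,u)|+\bar\sigma'(\bar\Phi u)\asymp\sigma'(\Phi(0,u))\lesssim\bar\sigma(u).\]
As $\Psi$ is Lipschitz, this also gives $|\bar\Psi\bar\Phi(u)-u|\lesssim\bar\sigma(u)$. By symmetry, $\bar\sigma$ and $\bar\sigma'$ are equivalent, and Lemma \ref{small} and induction give $\beta(\sigma')=\beta$. Next, $|\Phi_z|\lesssim\sigma\lesssim M_\sigma$ and $\Phi_u(z,u)=\bar\Phi(u)+O(|z|)$. By $i)$, the function $M_{\bar\sigma'^+}$ is comparable to a Lipschitz function. Hence, by induction,
\[M_{\bar\sigma'^+}(\Phi_u(z,u))^c\lesssim\big(M_{\bar\sigma^+}(u)+|z|\big)^c\lesssim M_\sigma(z,u).\]
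Thus $M_{\sigma'}\circ\Phi\lesssim M_\sigma$, and the same argument applies to $\Psi$.

For $iii)$, let $s$ be the number of $b_i$ equal to one. The linear parts of $z_1,\dots,z_e$ involve only $x_1,\dots,x_s$, so $e\leq s$. If $e<s$, then $\beta>b$. Let $e=s$; we may assume that $s<k$, since otherwise there is nothing to prove. Take $u=(x_{s+1},\dots,x_k)$. On $\{x_1=\dots=x_s=0\}$ we have $|z|\lesssim\sum_{i>s}|x_i|^{b_i}$, and therefore
\[\sum_i|x_i|^{b_i}\asymp|z|+\sum_{i>s}|x_i|^{b_i}.\]
Thus $\bar\sigma\lesssim\sum_{i>s}|x_i|^{b_i}$, and $\beta_{s+1}=c\geq b_{s+1}$. If this inequality is strict, then $\beta>b$. If not, (\ref{plus}) gives $\bar\sigma^+\lesssim\sum_{i>s}|x_i|^{b_i/c}$, and we conclude by induction.
\end{proof}

\section{Recognition of flagged germs}\label{secProof}

Here we prove Theorem \ref{main}. Let $X=V(f)$ and $Y=V(g)$, and let $\varphi\colon(X,0)\to(Y,0)$ be a bi-Lipschitz homeomorphism. Extend $\varphi$ and $\varphi^{-1}$, coordinate by coordinate, to Lipschitz maps $\Phi$ and $\Psi$ of $\C^n$.

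Let $e$ be the first break. A monomial of weight at least one has degree at least $a_1$, with equality only if it has weight one and involves only $x_1,\dots,x_e$. Hence $d=a_1$ is an integer, and $\ini(f)=f_0|_{L_e}$ is of type $(d,e)$. So is $\ini(g)$, by Proposition \ref{cones}. By Theorem \ref{known} $i)$, the singularity of $Y$ is isolated. Therefore $\varrho_f=\varrho_{f,d}$ and $\varrho_g=\varrho_{g,d}$ are gauges.

\subsection*{The exponents of $\boldsymbol g$}

\begin{propo}\label{equivalent}
The gauges $\varrho_f$ and $\varrho_g$ are equivalent through $\Phi$ and $\Psi$.
\end{propo}

\begin{proof}
We show first that $\varrho_g\circ\varphi\lesssim\varrho_f$ on $X$. Otherwise there is a sequence $p\to0$ in $X$ with $\varrho_f(p)=o(\delta)$, where $\delta=\varrho_g(\varphi p)$. Along a subsequence we have, locally uniformly in $v$,
\[\delta^{-d}f(p+\delta v)\to\ini(f)(v),\qquad\delta^{-d}g(\varphi p+\delta v)\to H(v).\]
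Here $H$ is a polynomial of degree $d$, with top form $\ini(g)$ and $H(0)=0$. It is not homogeneous, by the choice of $\delta$. The zero sets converge, by Hurwitz's theorem. By the Arzel\`a--Ascoli theorem, a subsequence of the rescalings of $\varphi$ converges to a bi-Lipschitz homeomorphism $V(\ini f)\to V(H)$ fixing the origin.

If $e=1$, then $V(H)$ is a hyperplane through the origin, by Theorem \ref{known} $iii)$. If $e\geq2$, then $\ini(f)$ and $H$ are reduced, and Proposition \ref{cones} shows that $H$ has order $d$ at the origin. In both cases $H$ is homogeneous, a contradiction.

We also have $\dist(x,X)\lesssim\varrho_f(x)$. Indeed, if $\varrho_f(x)=o(\delta)$ along a sequence $x\to0$, with $\delta=\dist(x,X)$, then $\delta^{-d}f(x+\delta v)\to\ini(f)(v)$, and Hurwitz's theorem gives $\dist(x,X)=o(\delta)$.

Finally, let $p$ be a point of $X$ nearest to $x$. Then
\[\varrho_g(\Phi x)\lesssim\varrho_g(\varphi p)+|x-p|\lesssim\varrho_f(x),\qquad|\Psi\Phi(x)-x|\lesssim|x-p|\lesssim\varrho_f(x).\]
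Only the type of the initial forms has been used, so the roles of $f$ and $g$ can be exchanged.
\end{proof}

Since $|f|\lesssim N$, it follows from (\ref{Cauchy}) that $\varrho_f\lesssim\sum_i|x_i|^{a_i/d}$. Let $\beta=\beta(\varrho_f)$. As $|f|\leq\varrho_f^d$, Proposition \ref{exponents} $i)$ shows that $f$ is $d\beta$-admissible in some coordinates. By Proposition \ref{mustar},
\[\prod_{i\leq k}(d\beta_i-1)\leq\mu^{(k)}(f)=\prod_{i\leq k}(a_i-1),\qquad k=1,\dots,n.\]
This excludes $d\beta>a$ in the lexicographic order. By Proposition \ref{exponents} $iii)$, we get $d\beta=a$ and $M_{\varrho_f}^d\asymp N$. Items $i)$ and $ii)$ now provide holomorphic coordinates on the ambient space of $Y$ in which
\begin{equation}\label{boxes}
|g|\lesssim N,\qquad N\circ\Phi\lesssim N,\qquad N\circ\Psi\lesssim N.
\end{equation}
In particular, $g$ is $a$-admissible and $N\circ\varphi\asymp N$ on $X$. By finite determinacy, a further change of coordinates, tangent to the identity to high order, turns $g$ into a polynomial. This affects neither (\ref{boxes}) nor the principal part $g_0$.

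\subsection*{The principal part of $\boldsymbol g$}
We need to know that vanishing cycles in a generic slice of $Y$ survive in $Y$. Let $1\leq m<n$, and let $r_0,\dots,r_n$ be positive integers. Write $T_\tau$ for the diagonal map with entries $\tau^{r_1},\dots,\tau^{r_n}$, and assume that
\[G(\zeta,b,\tau)=\tau^{-r_0}g(T_\tau(\zeta,b)),\qquad\zeta\in\C^m,\ b\in\C^{n-m},\]
is a polynomial. Set $r=\max_{i>m}r_i$ and $Y_{b,\tau}=\{\zeta: G(\zeta,b,\tau)=0\}$. The following result will be justified in Section \ref{secTechnical}.

\begin{propo}\label{persist}
For generic $b$ there is $\kappa>0$ such that, for every $R>0$ and all small enough $\tau>0$, the following hold.
\begin{enumerate}
\item[$i)$] $\partial_\zeta G$ does not vanish on $Y_{b,\tau}\cap\{|\zeta|<R\}$.
\item[$ii)$] Let $B\subset\{|\zeta|<R\}$ be an open ball, and let $\gamma$ be a cycle with non-zero class in $\tilde H_{m-1}(Y_{b,\tau}\cap B)$. Then $T_\tau(\gamma\times b)$ bounds no chain in $Y$ of diameter less than $\kappa\tau^r$.
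\end{enumerate}
\end{propo}

Assume that $h=g_0|_{L_k}$ has a non-isolated critical point for some break $k$, and take the first such $k$. Since $g_0|_{L_e}=\ini(g)$ is of type $(d,e)$, we have $k>e$. Let $j$ be the previous break.

The critical set $\Sigma$ of $h$ is a weighted cone of dimension $t\geq1$, contained in $V(h)$, and $\Sigma\cap L_j=\{0\}$. Hence its projection to the coordinates $x_{j+1},\dots,x_k$ is finite. These have equal weights and, after a linear change among them, the last $t$ of them define a finite surjective map $\Sigma\to\C^t$. Set $m=k-t\geq j$.

Choose a rational $\eta>0$ with $(1+\eta)/a_i<1/a_k$ for all $i>k$. Choose $r_0$ so that the numbers
\[r_i=r_0/a_i\quad(i\leq k),\qquad r_i=(1+\eta)r_0/a_i\quad(i>k)\]
are integers, and write $\eps=\tau^{r_0}$ and $\delta=\tau^r=\eps^{1/a_k}$. Then $G$ is a polynomial and $G(\zeta,b,0)=h(\zeta,b')$, where $b'=(b_1,\dots,b_t)$.

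Fix a generic $b$, so that $b'\neq0$, and a point $(\zeta^0,b')\in\Sigma$. By Sard's theorem, applied to $V(h)\setminus\Sigma\to\C^t$, all singular points of the hypersurface $h(\cdot,b')=0$ come from $\Sigma$. Thus $\zeta^0$ is an isolated singular point. By Proposition \ref{persist} $i)$, the sets $Y_{b,\tau}$ form a smoothing of it, and its Milnor fibre has $\tilde H_{m-1}\neq0$. Consequently, along a sequence $\tau\to0$, there are balls $B$ shrinking to $\zeta^0$ and cycles $\gamma$ with non-zero class in $\tilde H_{m-1}(Y_{b,\tau}\cap B)$.

Fill $\gamma$ by a chain in $B$, and let $\Gamma$ be the image of this chain by $T_\tau(\cdot,b)$. It has the following properties, uniformly in $y\in\Gamma$.
\begin{enumerate}
\item[(a)] The diameter of $\Gamma$ is $o(\delta)$.
\item[(b)] The point $y$ is at distance $o(\eps^{1/a_1})$ from a point $y^*\in Y$ with $N(y^*)\asymp\eps$.
\item[(c)] The point $y$ is at distance $O(\delta)$ from a point $\bar y$ with $N(\bar y)\lesssim\eps^{1+\eta}$.
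\end{enumerate}
Property (a) holds because $\eps^{1/a_i}\leq\delta$ for $i\leq k$. For (c), take $\bar y=(0,\dots,0,y_{k+1},\dots,y_n)$. For (b), choose $v\in\C^e\subset\C^m$ with $\ini(g)(v)\neq0$. The polynomial $\lambda\mapsto h(\zeta^0+\lambda v,b')$ has degree $d$ and vanishes at $0$. By Rouch\'e's theorem, for $\zeta\in B$ the function $G(\zeta+\lambda v,b,\tau)$ has a zero $\lambda=o(1)$. This zero gives $y^*$, and $N(y^*)\asymp\eps$ because $b'\neq0$.

Now consider the chain $\Psi(\Gamma)$, whose boundary lies in $X$, in the coordinates $\xi_i=\eps^{-1/a_i}x_i$. In these coordinates $X$ is the zero set of $F_\eps=f/\eps$, and $F_\eps\to f_0$ locally uniformly. By (b) and (\ref{boxes}), every point of the chain is at distance $o(1)$ from a point of $X$ with $N(\xi)\asymp1$. By (c) and (\ref{boxes}), its coordinates $\xi_i$ with $i>k$ tend to zero. Hence the chains accumulate only on a compact set
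\[K\subset (V(f_0)\cap L_k)\setminus\{0\}.\]

Since $f$ is flagged, the gradient $\nabla'f_0$ with respect to $\xi_1,\dots,\xi_k$ does not vanish on $K$. The flow of the vector field $-F_\eps\,\overline{\nabla'F_\eps}/|\nabla'F_\eps|^2$ therefore pushes $\Psi(\Gamma)$ into $X$, keeping its boundary fixed. It changes only $\xi_1,\dots,\xi_k$, and by $o(1)$. In the original coordinates this is a displacement of size $o(\delta)$.

By (a), the cycle $\varphi^{-1}(\partial\Gamma)$ bounds a chain of diameter $o(\delta)$ in $X$. Applying $\varphi$, we see that $\partial\Gamma=T_\tau(\gamma\times b)$ bounds a chain of diameter $o(\delta)$ in $Y$, against Proposition \ref{persist} $ii)$. Hence $g_0|_{L_k}$ has an isolated critical point for every break $k$. Theorem \ref{main} is now proved, subject to Propositions \ref{cones} and \ref{persist}.

\begin{re}
\emph{The extensions $\Phi$ and $\Psi$ are never required to be injective.} They are only used to compare distances to $X$ and $Y$ and to transport chains. This is why $\varphi$ does not need to be ambient.
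\end{re}

\section{Cones, generic slices and vanishing cycles}\label{secTechnical}

The first pending statement concerns links of cones. For $k\geq2$, set
\[B_k(D)=\frac{(D-1)^k+(-1)^k(D-1)}{D}.\]
This is the primitive middle Betti number of a smooth hypersurface of degree $D$ in $\PP^{k-1}$, and it is strictly increasing in $D\geq2$. The link of the cone over such a hypersurface has $\tilde H_i=0$ for $i<k-2$ and $\dim\tilde H_{k-2}=B_k(D)$. See \cite[Chapter 5]{Dimca} and \cite[Section 3]{FMS}.

\begin{proof}[Proof of Proposition \ref{cones}]
Let $P=\ini(f)$ and $Q=\ini(g)$, and let $D$ be the degree of $Q$. If $e=1$, Theorem \ref{known} shows that $V(Q)$ is a smooth cone, hence a hyperplane, and that $Q$ is the $d$-th power of a linear form.

Let $e\geq2$. By Theorem \ref{known}, the form $Q$ is reduced and $V(Q)$ is bi-Lipschitz homeomorphic to $V(P)$. The singular set of $V(Q)$ is a cone bi-Lipschitz homeomorphic to $\C^{n-e}$, so it is a linear space. Let $k$ be the least number of variables in which $Q$ can be written, and regard $Q$ as a form on $\C^k$. Its singular set is a linear space $L\subset\C^k$ of dimension $k-e$. We use induction on $k$.

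The cones $V(P)$ and $V(Q)$ in $\C^n$ have the same local homology at the origin. Hence the links $K_P$ of $P$ in $\C^e$ and $K_Q$ of $Q$ in $\C^k$ satisfy
\begin{equation}\label{links}
\tilde H_i(K_Q)\cong\tilde H_{i-2(k-e)}(K_P).
\end{equation}
If $k=e$, this gives $B_e(D)=B_e(d)$, so that $D=d$ and we are done.

Assume that $k>e$, and take linear coordinates $(y,z)$ on $\C^k$ with $L=\{z=0\}$. The germ of $V(Q)\subset\C^n$ at a point $y\in L\setminus\{0\}$ is bi-Lipschitz homeomorphic to $(V(P),0)$. The initial form of $Q$ at $y$ is invariant under translations in the direction of $y$, so by induction it is of type $(d,e)$. Thus $Q$ vanishes to order $d$ along $L$, and its part $Q_d(y,z)$ of degree $d$ in $z$ is a non-singular form in $z$ for every $y\neq0$. The degree of $Q_d$ in $y$ is $D-d$. It is positive, since otherwise $Q$ would not involve $y$. The discriminant of $Q_d(y,\cdot)$ is then a non-constant form in $y$ with no non-trivial zeros, and this forces $k=e+1$.

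So $Q$ defines a hypersurface $Z\subset\PP^e$ of degree $D>d$ with a single singular point, of Milnor number $(d-1)^e$. The vanishing cycle sequence of a smoothing of $Z$ gives
\[b_{e-1}(Z)\geq B_{e+1}(D)+b_{e-1}(\PP^e)-(d-1)^e.\]
By Lefschetz's theorem, $b_{e-3}(Z)=b_{e-3}(\PP^e)=b_{e-1}(\PP^e)$. The Gysin sequence $H^{e-3}(Z)\to H^{e-1}(Z)\to H^{e-1}(K_Q)$ then yields
\[b_{e-1}(K_Q)\geq B_{e+1}(d+1)-(d-1)^e\geq\frac{(d-1)d^e}{d+1}-(d-1)^e>0.\]
But (\ref{links}) gives $\tilde H_{e-1}(K_Q)\cong\tilde H_{e-3}(K_P)=0$, a contradiction.
\end{proof}

The second statement rests on a variant of Teissier's idealistic Bertini theorem, in which the bound is uniform in the fibre and in a parameter.

\begin{lem}\label{Bertini}
Let $G(\zeta,b,\tau)$ be a non-zero polynomial. A generic point of $\C^{n-m}$ has a neighbourhood $U$ such that, for some constant $C$,
\[|\partial_bG|\leq C\Big(|G|+\sum_i|\zeta_i\,\partial_{\zeta_i}G|\Big)\]
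for all $\zeta\in\C^m$, all $b\in U$ and all small enough $\tau$.
\end{lem}

\begin{proof}
In $(\PP^1)^m\times\C^{n-m}\times\C$, let $\Delta$ be the union of the divisors at infinity and the zero set of $\tau G\zeta_1\cdots\zeta_m$. Take an embedded resolution of $\Delta$ which is an isomorphism off $\Delta$. Over a generic $b_0$, the resolved space and all intersections of components of the total transform of $\Delta$ map submersively to $\C^{n-m}$.

Consider a point over $b=b_0$, $\tau=0$. The functions $b_l$, together with local equations $s_1,\dots,s_q$ of the components through this point, are part of a coordinate system. Each of $\tau$, $G$ and $\zeta_i$ is a unit times a Laurent monomial in $s$. Since $\tau$ vanishes at the point, after multiplying one $s_i$ by a unit we may assume that $\tau$ is a monomial. In these coordinates, the vector field $\Theta=\partial/\partial b_l$ satisfies $\Theta\tau=0$, $\Theta G=O(G)$ and $\Theta\zeta_i=O(\zeta_i)$. Off $\Delta$, the chain rule reads
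\[\Theta G=\partial_{b_l}G+\sum_i(\Theta\zeta_i)\,\partial_{\zeta_i}G.\]
This gives the inequality near the point. The fibre over $b=b_0$, $\tau=0$ is compact, and the inequality extends to $\Delta$ by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{persist}]
Take $U$ as in Lemma \ref{Bertini}, a ball of radius $\kappa$ around $b$ which does not contain the origin. Fix a polydisc $W$ around $0\in\C^n$ in which $g$ has no other critical point. By the lemma, at a point of $Y\cap W$ lying over $U$, the vanishing of $\partial_\zeta G$ would imply that of $dg$. This proves $i)$.

Assume that $T_\tau(\gamma\times b)$ bounds a chain in $Y$ of diameter less than $\kappa\tau^r$. In the coordinates $(\zeta,b)$, this chain lies over $U$. Move the base coordinate of each of its points to $b$ along a segment $b(s)$, $0\leq s\leq1$, and lift the motion by
\[\dot\zeta_i=-(\partial_bG\cdot\dot b)\,\frac{(1+|\zeta_i|^2)\,\overline{\partial_{\zeta_i}G}}{S},\qquad S=\sum_l(1+|\zeta_l|^2)\,|\partial_{\zeta_l}G|^2.\]
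This preserves the equation $G=0$. By Lemma \ref{Bertini}, we have $|\partial_bG|\leq C'\sqrt S$ there, and hence $|\dot\zeta_i|\leq C''(1+|\zeta_i|)$, with constants independent of $\tau$. So each $1+|\zeta_i|$ grows at most by a bounded factor. The original coordinates $\tau^{r_i}\zeta_i$ therefore remain $o(1)$ as $\tau\to0$. The trajectories stay in $W$, where $S\neq0$, and they are defined up to $s=1$.

It follows that $\gamma$ bounds in $A=Y_{b,\tau}\cap\{\zeta:T_\tau(\zeta,b)\in W\}$. This is a closed complex submanifold, of dimension $m-1$, of a polydisc containing $B$. Thus $(A,A\cap B)$ is a Runge pair of Stein manifolds, and the theorem of Andreotti and Narasimhan \cite{AN} gives $H_m(A,A\cap B)=0$. Then $\tilde H_{m-1}(A\cap B)\to\tilde H_{m-1}(A)$ is injective, contradicting the choice of $\gamma$.
\end{proof}

\end{document}
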